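\documentclass[a4paper,10pt]{article}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=0mm,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\partial_{\infty}}
\newcommand{\ray}[2]{(#1#2)^{\infty}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

\title{\bfseries Menger curve boundaries of right-angled Coxeter groups\\ by doubling and folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

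\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Danielski's sufficient condition for the boundary of a hyperbolic right-angled Coxeter group to be the Menger curve. Two operations, doubling the nerve at a vertex and folding the boundary along a wall, take the place of the general theorems on cut-points, splittings and dimension of hyperbolic groups used in the earlier proofs.
\end{abstract}

\section{Introduction}

This paper concerns hyperbolic right-angled Coxeter groups whose boundary is the Menger curve. Those with 1-dimensional nerve were identified in \cite{DHW}. For nerves of any dimension, Danielski \cite{Dan} found the sufficient condition stated below. Later Danielski, Kapovich and \'Swi\k{a}tkowski \cite{DKS} obtained a complete characterisation, valid for all hyperbolic Coxeter groups.

Our aim is a simpler proof of the main theorem of \cite{Dan}. Its terminology is recalled in Remark \ref{r:terms}.

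\begin{theorem}[\cite{Dan}]\label{t:main}
Suppose that a right-angled Coxeter group $W_N$ is hyperbolic, and that its nerve $N$ is inseparable, $\mathrm{SG}$-non-planar and different from a simplex. If $H^n(N)$ and $H^n(N\setminus\Delta)$ vanish for all $n\geq2$ and all closed simplices $\Delta\subseteq N$, then $\bd W_N$ is homeomorphic to the Menger curve.
\end{theorem}

\begin{remark}\label{r:terms}
\begin{enumerate}[(i)]
\item The nerve is a finite flag complex. A full 4-cycle in it would give a subgroup $\mathbb Z^2$ of $W_N$, so every full cycle in $N$ has at least five vertices.
\item \emph{Inseparable} means that $N$ is connected, and stays connected after removing a simplex, two non-adjacent vertices, or a full subcomplex that is the suspension of a simplex.
\item\label{r:sg} \emph{$\mathrm{SG}$-non-planar} means that the 1-skeleton of $N$ contains a subdivision $\Gamma=C\cup S_1\cup\dots\cup S_k$ of a non-planar simple graph $G$, with all degrees in $G$ at least 3, such that the following holds. The cycle $C$ is a subdivided Hamiltonian cycle of $G$ and is full in $N$. The paths $S_i$ are the subdivided remaining edges of $G$. For each $i$ there is an arc $L_i\subseteq C$, with the same endpoints as $S_i$, for which $S_i\cup L_i$ is full in $N$.
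\end{enumerate}
\end{remark}

Both \cite{Dan} and \cite{DKS} follow the scheme of \cite{Sw} and check the conditions in a topological characterisation of the boundary, here the one due to Anderson. They take most of these conditions from deep results. Local connectedness comes from the cut-point theorem \cite{Bow99,Swa} and \cite{BM}. The absence of local cut-points comes from Bowditch's JSJ theorem \cite{Bow98}, the visual decompositions of \cite{MT} and Davis's description of Fuchsian Coxeter groups \cite{Dav}. The dimension comes from the formulas of Davis and Bestvina--Mess. For non-planarity, \cite{Dan} embeds a graph in the boundary, while \cite{DKS} uses an argument from \cite{BK} based on the theory of groups with Sierpi\'nski carpet boundary \cite{KK}.

We also check Anderson's conditions, but use none of these results. Repeated doubling of the nerve gives arbitrarily fine covers of the boundary by limit sets of half-spaces. One exact sequence shows that the nerves of these covers inherit both inseparability and the cohomology condition (Lemma \ref{l:double}). Folding retracts the boundary onto each member of such a cover, and so turns global properties into local ones. Apart from textbook material, we quote only the two classical theorems of Subsection \ref{s:menger}.

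The tools themselves are not new. Doubling is folklore and is used to study non-planarity in \cite{DHW}. Limit sets of half-spaces and reflections in their walls are used in \cite[Section 5]{BK}, and retractions of folding type in \cite{DO}. A different direct approach to local connectedness is given in \cite{MRT}. Our non-planar graph is the one from \cite{Dan}; we describe its edges as dihedral orbits, which makes their disjointness immediate. Moving such a graph into a given open set is an idea from \cite{KK}. We do not reprove the full characterisation of \cite{DKS}.

\smallskip
\textbf{Organisation of the paper.} Section \ref{s:prel} collects the standard facts that we need. The covers are built in Subsection \ref{s:blocks} and the non-planar graph in Subsection \ref{s:graph}. Theorem \ref{t:main} is proved in Subsection \ref{s:proof}.

\section{Preliminaries}\label{s:prel}

From now on $N$ is as in Theorem \ref{t:main}, $V$ is its vertex set, and $X=\bd W_N$. General references for this section are \cite{BH,Dav}.

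\subsection{Right-angled Coxeter groups and their boundaries}

The Davis complex $\Sigma$ of $W_N$ is a proper, Gromov hyperbolic $\mathrm{CAT}(0)$ cube complex. Its 1-skeleton is the Cayley graph of $(W_N,V)$, with base vertex $e$. The space $X$ is its boundary; it is compact, and we fix a visual metric $d$ on it. For a closed convex set $Y\subseteq\Sigma$, let $\overline Y=Y\cup\bd Y$ be its closure in $\Sigma\cup X$. A geodesic ray from a point of $Y$ to a point of $\bd Y$ stays in $Y$.

A full subcomplex $K\subseteq N$ gives a convex $W_K$-invariant subcomplex $\Sigma_K\ni e$, whose edges have labels in $K$ and whose boundary is $\bd W_K\subseteq X$. For non-adjacent $a,b\in V$, the complex $\Sigma_{\{a,b\}}$ is a line. Its ends $\ray ab$ and $\ray ba$ are exchanged by $a$ and, by hyperbolicity, are the only fixed points of $ab$ in $X$.

A \emph{reflection} is a conjugate $r$ of an element of $V$. Its fixed set in $\Sigma$ is the \emph{wall} $M_r$. The wall bounds two closed convex half-spaces, exchanged by $r$, and we write $h_r$ for the one that does not contain $e$. The following facts are standard.
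\begin{enumerate}[label=(W\arabic*),leftmargin=12mm]
\item\label{w:fin} Every ball in $\Sigma$ meets only finitely many walls.
\item\label{w:comm} If distinct reflections $r,t$ commute, then $th_r=h_r$. In particular $h_r\cap h_t\neq\emptyset$.
\item\label{w:gen} For $s\in V$, the wall $M_s$ crosses the edge $[e,s]$ and crosses only edges labelled $s$. The chamber $\bigcap_{s\in V}sh_s$ is compact, and $h_s\cap h_t=\emptyset$ for non-adjacent $s,t\in V$.
\end{enumerate}

\begin{definition}
For a reflection $r$, put $B_r=\bd h_r$ and $U_r=X\setminus rB_r$.
\end{definition}

Thus $B_r$ is closed, and $U_r$ is the open set of endpoints of those rays from $e$ that cross $M_r$. Since $X=B_r\cup rB_r$, we have $U_r\subseteq B_r$. A ray from $M_r$ to a point of $B_r\cap rB_r$ stays in both half-spaces, hence in $M_r$. So $r$ fixes $B_r\cap rB_r$ pointwise, and the \emph{folding}
\[
f_r\colon X\to B_r,\qquad f_r|_{B_r}=\mathrm{id},\qquad f_r|_{rB_r}=r,
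\]
is a continuous retraction.

As $h_r$ is convex, the Gromov product at $e$ of any two of its points is at least $\dist(e,h_r)$ minus a constant. Therefore
\begin{equation}\label{e:small}
\diam B_r\to0\quad\text{as}\quad\dist(e,h_r)\to\infty.
\end{equation}
Finally, if a vertex $s\in V$ is not in a full subcomplex $K$, then $\Sigma_K$ misses $M_s$ by \ref{w:gen}. Hence
\begin{equation}\label{e:miss}
U_s\cap\bd W_K=\emptyset\quad\text{for } s\in V\setminus K.
\end{equation}

\subsection{Groups with a cycle as a nerve}\label{s:cycle}

Let $Z$ be a full cycle in $N$. It has at least five vertices, so $W_Z$ is the reflection group of a compact right-angled polygon $P\subseteq\mathbb H^2$ with sides indexed by the vertices of $Z$. This identifies $\bd W_Z$ equivariantly with the circle $\bd\mathbb H^2$.

For a vertex $s$ of $Z$, an element $w\in W_Z$ lies in $h_s$ exactly when $sw$ is shorter than $w$, that is, when the line through the side $s$ separates $wP$ from $P$. So $U_s\cap\bd W_Z$ is the open arc that this line cuts off from $P$. These arcs cover the circle and follow the cyclic order of $Z$, and two of them overlap if and only if the corresponding vertices are adjacent. For non-adjacent vertices $a,b$ of $Z$, the element $ab$ acts on $\mathbb H^2$ as a translation along the line joining $\ray ab$ and $\ray ba$.

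\subsection{Menger curve}\label{s:menger}

A \emph{local cut-point} is a point $x$ with a connected open neighbourhood $O$ such that $O\setminus\{x\}$ is disconnected.

\begin{proposition}[Anderson \cite{An1,An2}]\label{p:anderson}
A compact, connected, locally connected, 1-dimensional metric space is homeomorphic to the Menger curve if it has no local cut-points and no non-empty open subset of it embeds in the plane.
\end{proposition}

We use \v Cech cohomology with integer coefficients. For an open subset $O$ of a compact metric space $Q$, the cohomology with compact supports is $H^n_c(O)=H^n(Q,Q\setminus O)$.

\begin{proposition}[Alexandroff, see {\cite[Chapter 1]{Kuz}}]\label{p:alex}
If a compact metric space has finite dimension, then this dimension is the largest $n$ such that $H^n_c(O)\neq0$ for some open subset $O$.
\end{proposition}

\section{Covers, non-planarity and proof of the main theorem}

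\subsection{Building blocks}\label{s:blocks}

Let $K$ be a set of vertices of a flag complex $L$. Write $L-K$ for the full subcomplex spanned by the other vertices, and $\nu(K)$ for the number of pairs of distinct non-adjacent vertices in $K$. Consider the following condition on $L$:
\begin{equation}\tag{$*$}\label{e:star}
\begin{array}{l}
\text{if }\nu(K)\leq1,\text{ then }L-K\text{ is non-empty and connected;}\\[2pt]
\text{if }\nu(K)=0,\text{ then }H^n(L-K)=0\text{ for all }n\geq2.
\end{array}
\end{equation}

The nerve $N$ satisfies \eqref{e:star}. Indeed, $\nu(K)=0$ means that $K$ is empty or spans a simplex, and $\nu(K)=1$ means that $K$ is a non-adjacent pair or spans the suspension of a simplex. The complex $N-K$ is a deformation retract of the complement of the subcomplex spanned by $K$. It is non-empty because a set with $\nu(K)\leq1$ cannot contain all vertices of the cycle $C$.

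The \emph{double} $D_vL$ of $L$ at a vertex $v$ is obtained by gluing two copies of $L-\{v\}$ along the link of $v$. It is again a flag complex.

\begin{lemma}\label{l:double}
If $L$ satisfies \eqref{e:star}, then so does $D_vL$.
\end{lemma}

\begin{proof}
Write $D_vL=L_1\cup L_2$, where $L_1,L_2$ are the two copies and $\Lambda=L_1\cap L_2$ is the link of $v$. Let $K$ be a set of vertices of $D_vL$ with $\nu(K)\leq1$. Put $K_i=K\cap L_i$, and regard $K_i$ also as a set of vertices of $L$. By symmetry, we may assume that either $K\subseteq\Lambda$, or $K$ contains a vertex $a$ of $L_1\setminus\Lambda$. Then
\[
\nu(K_1)\leq\nu(K)\qquad\text{and}\qquad\nu(K_2\cup\{v\})\leq\nu(K).
\]
For the second inequality, note that a vertex of $K_2$ not adjacent to $v$ lies in $L_2\setminus\Lambda$. In the first case there is no such vertex, and in the second case no such vertex is adjacent to $a$.

The subcomplex $L_2-K_2$ of $D_vL-K$ is a copy of $L-(K_2\cup\{v\})$, so it is non-empty. The complex $L-K_1$ is $L_1-K_1$ with a cone over $\Lambda-K$ attached. Thus excision gives
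\[
H^n(D_vL-K,\,L_2-K_2)\cong H^n(L_1-K_1,\,\Lambda-K)\cong\widetilde H^n(L-K_1),
\]
and the exact sequence of the pair reads
\[
\widetilde H^n(L-K_1)\longrightarrow\widetilde H^n(D_vL-K)\longrightarrow\widetilde H^n\bigl(L-(K_2\cup\{v\})\bigr).
\]
The outer groups vanish for $n=0$ and, if $\nu(K)=0$, also for $n\geq2$. Hence so does the middle one.
\end{proof}

Next we realise the iterated doubles of $N$ as nerves of covers of $X$.

\begin{definition}
For a set $R$ of reflections and $v\in R$, put
\[
D_vR=(R\setminus\{v\})\cup v(R\setminus\{v\})v.
\]
A \emph{frame} is a set obtained from $V$ by finitely many such operations. For a frame $R$, let $N_R$ be the flag complex on $R$ whose edges are the commuting pairs.
\end{definition}

\begin{lemma}\label{l:frame}
Every frame $R$ has the following properties:
\begin{enumerate}[(i)]
\item the sets $U_r$, $r\in R$, cover $X$;
\item $\overline{h_r}\cap\overline{h_t}=\emptyset$ whenever $r,t\in R$ do not commute;
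\item $N_R$ satisfies \eqref{e:star}, and $\dim N_R\leq\dim N$.
\end{enumerate}
Moreover, $h_t\subseteq\intr h_v$ for all $v\in R$ and $t\in D_vR\setminus R$.
\end{lemma}

\begin{proof}
Let first $R=V$. Then $N_R=N$, and (i) holds because every ray from $e$ leaves the compact chamber. For non-adjacent $r,t\in V$, the half-spaces $h_r,h_t$ are disjoint, so $h_r\subseteq th_t$ and $h_t\subseteq rh_r$. A point of $B_r\cap B_t$ would thus lie in $rB_r\cap tB_t$, and be fixed by both $r$ and $t$. But $rt$ fixes only $\ray rt$ and $\ray tr$, which $r$ exchanges. This proves (ii).

Now assume (i)--(iii) for $R$, and let $v,u\in R$ be distinct. If $u$ commutes with $v$, then $vuv=u$ and $vh_u=h_u$. Otherwise $v\overline{h_u}$ misses $v\overline{h_v}$ by (ii), so $v\overline{h_u}\subseteq\overline{h_v}$ and $vh_u\subseteq\intr h_v$. In both cases $e\notin vh_u$, whence $h_{vuv}=vh_u$ and $U_{vuv}=vU_u$. The last claim of the lemma follows, and it remains to check (i)--(iii) for $D_vR$.

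If $x\in U_v$, then $vx\notin U_v$, so $vx\in U_u$ for some $u\in R\setminus\{v\}$. Thus $x\in U_{vuv}$, which gives (i). Property (ii) is inherited by pairs within $R\setminus\{v\}$ and by pairs within $v(R\setminus\{v\})v$. Any other pair has the form $u,\,vu'v$, where neither $u$ nor $u'$ commutes with $v$. Here $\overline{h_u}$ misses $\overline{h_v}$, while $\overline{h_{vu'v}}\subseteq\overline{h_v}$. This gives (ii), and shows by \ref{w:comm} that $u$ and $vu'v$ are distinct and do not commute. Hence $N_{D_vR}=D_vN_R$, and (iii) follows from Lemma \ref{l:double}.
\end{proof}

\begin{remark}\label{r:nerve}
The nerve of the closed cover $\{B_r:r\in R\}$ of $X$ is $N_R$. Indeed, non-commuting elements of $R$ give disjoint sets. If $r_1,\dots,r_m\in R$ are distinct and commute pairwise, then by \ref{w:comm} the image of $f_{r_1}\circ\dots\circ f_{r_m}$ lies in every $B_{r_i}$.
\end{remark}

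\begin{lemma}\label{l:fine}
Let $R_0$ be a subset (possibly empty) of a frame $R$, and let $\varepsilon>0$. There is a frame $R'\supseteq R_0$ such that $\diam B_r<\varepsilon$ for all $r\in R'\setminus R_0$.
\end{lemma}

\begin{proof}
Starting from $R$, keep doubling at an element $v\notin R_0$ of the current frame with the smallest $\dist(e,h_v)$, as long as there is one. By Lemma \ref{l:frame}, such a step replaces $v$ by reflections whose half-spaces are strictly farther from $e$. So no reflection is chosen twice. By \ref{w:fin}, after finitely many steps the half-spaces of all elements outside $R_0$ are as far from $e$ as we wish. Now apply \eqref{e:small}.
\end{proof}

\subsection{Construction of a non-planar graph}\label{s:graph}

\begin{proposition}\label{p:graph}
The space $X$ contains a non-planar finite graph.
\end{proposition}

\begin{proof}
We use the notation of Remark \ref{r:terms}\ref{r:sg}. Let $J$ be the circle $\bd W_C$.

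\step{Construction.} Fix $i$. Let $a,b$ be the endpoints of $S_i$, let $T$ be the set of its interior vertices, and let $Z$ be the full cycle $S_i\cup L_i$. As $G$ is simple and $C$ is full, $a$ and $b$ are not adjacent in $N$; in particular $T\neq\emptyset$. Put
\[
E=\bd W_Z\cap\bigcup_{u\in T}U_u,\qquad A_i=\bigcup_{g\in\langle a,b\rangle}gE\subseteq\bd W_Z,
\]
and let $Y=J\cup A_1\cup\dots\cup A_k$.

\step{Correctness.} The set $\bd W_{N-T}$ is $\langle a,b\rangle$-invariant and misses $E$ by \eqref{e:miss}, so it misses $A_i$. It contains $J$ and every $A_j$ with $j\neq i$. Hence $J,A_1,\dots,A_k$ are pairwise disjoint.

By Subsection \ref{s:cycle}, $E$ is connected. If $u\in T$ is the neighbour of $a$, then $a$ preserves $U_u\cap\bd W_Z$, so $aE$ meets $E$. Likewise $bE$ meets $E$, and therefore $A_i$ is connected. It is also invariant under the translation $ab$ and avoids the fixed points $\ray ab,\ray ba\in J$. So $A_i$ is one of the two open arcs of the circle $\bd W_Z$ between these points. Thus $Y$ is a finite graph.

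For a vertex $s$ of $C$, let $I_s$ be the set of points of $J$ that lie in no $U_t$ with $t$ a vertex of $C$ other than $s$. By Subsection \ref{s:cycle}, the sets $I_s$ are disjoint closed arcs following the cyclic order of $C$. The point $\ray ab$ lies in $U_a$, hence not in $U_b$, and by \eqref{e:miss} it lies in no other $U_t$. So $\ray ab\in I_a$, and similarly $\ray ba\in I_b$. Contracting each $I_s$ to a point therefore turns $Y$ into a graph homeomorphic to $\Gamma$. Contraction of edges preserves planarity, so $Y$ is non-planar.
\end{proof}

\subsection{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We verify that the compact metric space $X$ has the properties listed in Proposition \ref{p:anderson}. By Lemmas \ref{l:frame}(i) and \ref{l:fine}, every point lies in sets $U_r$ with $B_r$ arbitrarily small. In particular, the sets $U_r$ form a basis of $X$.

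\step{Connectedness.} By Remark \ref{r:nerve} and Lemma \ref{l:fine}, $X$ has arbitrarily fine finite closed covers with nerves of the form $N_R$. Enlarging their members slightly, we get arbitrarily fine open covers with the same nerves. So $\widetilde H^n(X)$ is a direct limit of groups $\widetilde H^n(N_R)$. Lemma \ref{l:frame}(iii), with $K=\emptyset$ in \eqref{e:star}, now shows that $X$ is connected and that
\begin{equation}\label{e:global}
H^n(X)=0\ \text{ for }n\geq2,\qquad\dim X\leq\dim N<\infty.
\end{equation}

\step{Local connectedness.} Each $B_r=f_r(X)$ is connected. Hence every point has arbitrarily small connected neighbourhoods.

\step{No local cut-points.} We first show that $X\setminus\{x,y\}$ is connected for all $x,y\in X$. Let $p,q\in X\setminus\{x,y\}$. A sufficiently fine frame contains reflections $a,b$ (possibly equal) with $x\in U_a$, $y\in U_b$ and $p,q\notin B_a\cup B_b$. Note that $ax\neq x$ and $by\neq y$. By Lemma \ref{l:fine} there is a frame $R\supseteq\{a,b\}$ such that
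\[
\diam B_r<\min\{d(x,ax),\,d(y,by)\}\quad\text{for all }r\in R\setminus\{a,b\}.
\]
Let $F$ be the union of these sets $B_r$. It contains $p$ and $q$. It is connected, because each $B_r$ is connected and so is their nerve $N_R-\{a,b\}$, by \eqref{e:star}. If one of these $B_r$ contained $x$, it would meet $B_a$. Then $r$ would commute with $a$, so $B_r$ would also contain $ax$, contrary to the bound on its diameter. Thus $x\notin F$, and likewise $y\notin F$. This proves the claim.

Now let $O$ be a connected open neighbourhood of a point $x$, and choose $r$ with $x\in U_r\subseteq B_r\subseteq O$. The set
\[
B_r\setminus\{x\}=f_r\bigl(X\setminus\{x,rx\}\bigr)
\]
is connected. If $O\setminus\{x\}$ were a union of two disjoint non-empty open sets, one of them would miss $B_r$. That set would be open and closed in $O$, which is impossible.

\step{1-dimensionality.} The number $n=\dim X$ is finite by \eqref{e:global}, and $n\geq1$ because $X$ contains a circle. Suppose that $n\geq2$. The map $r\circ f_r$ retracts $X$ onto $rB_r=X\setminus U_r$. So $H^n_c(U_r)=H^n(X,rB_r)$ injects into $H^n(X)$, which is zero by \eqref{e:global}. For open sets $O,O'$ we have the Mayer--Vietoris sequence
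\[
H^n_c(O)\oplus H^n_c(O')\longrightarrow H^n_c(O\cup O')\longrightarrow H^{n+1}_c(O\cap O'),
\]
whose last term is zero by Proposition \ref{p:alex}. By induction, $H^n_c$ vanishes on all finite unions of the sets $U_r$. Since $H^n_c$ commutes with directed unions of open sets, it vanishes on every open subset of $X$. This contradicts Proposition \ref{p:alex}, so $n=1$.

\step{No planar open subsets.} Let $Y$ be the graph from Proposition \ref{p:graph}, and let $O\subseteq X$ be open and non-empty. Then $O\not\subseteq Y$, since otherwise some open interval in an edge of $Y$ would be open in $X$ and would consist of local cut-points. Choose $r$ with $B_r\subseteq O\setminus Y$. Then $Y\subseteq rB_r$, so $O$ contains the non-planar graph $rY$.
\end{proof}

\end{document}
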